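# A short proof of the Strauss conjecture outside nontrapping obstacles in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith, Sogge and Wang proved small-data global existence for $\Box u=F(u)$, $F(u)=O(|u|^p)$, outside a nontrapping obstacle in $\mathbb R^2$ when $p>(3+\sqrt{17})/2$. We give a short proof of their theorem. It uses the classical nontrapping resolvent bound, the explicit fundamental solution and textbook inequalities. The iteration involves no vector fields, and global existence follows under a weaker smallness condition.

## 1. Introduction

Let $\mathcal K\subset\mathbb R^2$ be a compact nontrapping obstacle with smooth boundary, and let $\Omega=\mathbb R^2\setminus\mathcal K$. After a dilation we may assume $\mathcal K\subset\{|x|<1\}$. Consider
$$
\partial_t^2u-\Delta u=F(u)\ \text{ in }\mathbb R_+\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}=(f,g), \tag{1}
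$$
where
$$
|F(u)|+|u|\,|F'(u)|\le C|u|^p\qquad\text{for }|u|\le1. \tag{2}
$$
Let $\partial_\theta=x_1\partial_2-x_2\partial_1$ and $Z=(\partial_1,\partial_2,\partial_\theta)$, and put
$$
p_c=\frac{3+\sqrt{17}}2,\qquad \gamma=1-\frac2{p-1},\qquad \frac1m=\frac12+\frac1{p-1}.
$$

**Theorem 1** (Smith–Sogge–Wang [SSW]). *Let $p_c<p<5$. There is $\varepsilon_0>0$ such that, if $f|_{\partial\Omega}=0$ and*
$$
\sum_{|\alpha|\le2}\|Z^\alpha f\|_{L^m(\Omega)}+\sum_{|\alpha|\le1}\|Z^\alpha g\|_{L^m(\Omega)}<\varepsilon_0, \tag{3}
$$
*then (1) has a global solution with $Z^\alpha u(t)\in L^{p-1}(\Omega)$ for $|\alpha|\le1$ and all $t\ge0$. If $p\ge5$, there is a global solution when the data satisfy these hypotheses for some exponent $\tilde p\in(p_c,5)$.*

### Previous work

Without an obstacle, global existence for $p>p_c$ is due to Glassey [G], following John's work in three dimensions [J]. Hidano, Metcalfe, Smith, Sogge and Zhou [HMSSZ] treated nontrapping obstacles in dimensions three and four by an abstract Strichartz theorem. In the plane that theorem applies only at Sobolev regularity $\frac12$, whereas (1) calls for the regularity $\gamma<\frac12$.

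The only earlier proof of Theorem 1 that I know is the one in [SSW]; see also the survey [WY]. It has four parts:

1. Strichartz estimates with angular mixed norms, proved by Bessel expansions and Littlewood–Paley theory.
2. Their transfer to $\Omega$ at regularity $\frac12$, by [HMSSZ] and the Christ–Kiselev lemma.
3. Higher-order versions with up to four vector fields, under compatibility conditions.
4. Complex interpolation with energy estimates, in mixed-norm Sobolev spaces.

The recent method of [AMW] avoids Strichartz estimates, but treats $\mathbb R^3$ and compactly supported data.

### What is new

The proof below uses none of these four parts. It rests on two observations.

First, the fundamental solution in the plane is positive. Suprema of free waves over annuli can therefore be estimated directly, and the nonlinear estimate in such norms is immediate.

Second, the wave scattered by the obstacle is the wave of a *point source* $\mu(t)$, plus a remainder that Young's inequality controls. The low-frequency obstruction found in [HMSSZ, §2] concerns only the scalar function $\mu$. The spectral theorem gives $\mu\in\dot H^{\gamma-1/2}(\mathbb R)$, which is exactly what is needed.

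The argument gives global existence with no hypothesis on rotational derivatives. Write $h^*(r)=\operatorname{ess\,sup}_{|x|=r}|h(x)|$.

**Theorem 2.** *Let $p_c<p<5$, $f\in H^{1+\gamma}(\Omega)\cap H^1_0(\Omega)$ and $g\in H^\gamma(\Omega)$. If*
$$
\varepsilon:=\|f\|_{H^{1+\gamma}}+\|g\|_{H^\gamma}+\Big(\int_1^\infty\big(f^*+(\nabla f)^*+g^*\big)^m\,r\,dr\Big)^{1/m}
$$
*is small enough, then (1) has a solution $u\in C([0,\infty);H^{1+\gamma}\cap H_0^1)\cap C^1([0,\infty);H^\gamma)$ with $|u|\le C\varepsilon$.*

Several ideas are borrowed. The use of positivity goes back to [J, G]. The cutoff decomposition is that of [SS, B]. The weight in the norm $X_p$ below is that of [H, FW, HMSSZ]. Lemma 4 is an instance of Kato smoothing [K].

### The nontrapping input

Let $P=\sqrt{-\Delta_D}$, where $\Delta_D$ is the Dirichlet Laplacian on $\Omega$. Nontrapping enters only through the following classical bound, due to Lax–Phillips, Melrose–Sjöstrand and Vainberg. If $\mathcal K\ne\emptyset$ and $\chi\in C_c^\infty(\mathbb R^2)$, then
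$$
\|\chi(P^2-\tau\pm i\epsilon)^{-1}\chi\|_{L^2\to L^2}\le \frac{C_\chi}{1+\sqrt{|\tau|}},\qquad \tau\in\mathbb R,\quad 0<\epsilon\ll1. \tag{R}
$$
See [B, §2] for this statement and its sources. It is the stationary form of the local energy decay estimate that [SSW] also takes as its input. The case $\mathcal K=\emptyset$ is covered in Section 4.

## 2. Notation and standard facts

Throughout, $p_c<p<5$, $q\in\{p-1,p\}$, and $\sigma=1-\gamma-\frac1q$. Then
$$
0<\gamma<\tfrac12,\qquad \tfrac14<\sigma<\tfrac12,\qquad 1<m<2<q<5,\qquad \tfrac2m=2-\gamma. \tag{4}
$$
The inequality $\gamma<\frac12$ says that $p<5$. For $q=p$, the inequality $\sigma<\frac12$ says that $p>p_c$.

Fix a smooth radial function $0\le\psi\le1$ with $\psi=0$ for $|x|\le1$ and $\psi=1$ for $|x|\ge2$. Functions on $\Omega$ are extended by zero.

**Sequences.** Let $\|c_j\|_{\ell^a_*}=(\sum_{j\ge1}|c_j|^a/j)^{1/a}$. For $\eta>0$ we have
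$$
\sup_{R>0}\ \sum_{k\ge1}\frac1k\min\Big(\frac Rk,\frac kR\Big)^\eta<\infty, \tag{5}
$$
and consequently
$$
\Big\|\sum_k\min\Big(\frac jk,\frac kj\Big)^\eta\,\frac{c_k}k\Big\|_{\ell_*^b}\lesssim\|c_k\|_{\ell^a_*},\qquad 1\le a\le b\le\infty. \tag{6}
$$
Indeed, Schur's test gives the case $b=a$. Hölder's inequality gives $b=\infty$, and then the intermediate cases.

**Norms.** For $j\ge1$ let $A_j=\{j-1\le|x|<j\}$, and set
$$
[h]_j=\|h\|_{L^\infty(A_j)},\qquad \langle h\rangle_j=\|h^*\|_{L^m(j-1,j)}\le[h]_j .
$$
We measure solutions and data by
$$
\|u\|_{X_q}=\Big\|\,j^\sigma\big\|[u(t)]_j\big\|_{L^q(0,\infty)}\Big\|_{\ell^q_*},\qquad N_a(h)=\big\|k^{2-\gamma}\langle h\rangle_k\big\|_{\ell^a_*}.
$$
Explicitly,
$$
\|u\|_{X_{p-1}}^{p-1}=\int_0^\infty\sum_j[u(t)]_j^{p-1}\,dt,\qquad \|u\|_{X_p}^p=\int_0^\infty\sum_jj^{1-\gamma}[u(t)]_j^p\,dt, \tag{7}
$$
$$
N_1(\psi h)\le\sum_kk^{1-\gamma}[h]_k,\qquad N_m(h)^m\approx\int_0^\infty (h^*)^m(1+r)\,dr. \tag{8}
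$$
We also use
$$
\|f\|_{\mathcal H}=\|P^\gamma(1+P)f\|_2,\qquad \mathcal E(f,g)=\|f\|_{\mathcal H}+\|P^{\gamma-1}(1+P)g\|_2 .
$$

**Sobolev spaces.** We have $D(P)=H^1_0$ and $\|\nabla h\|_2=\|Ph\|_2\le\|h\|_{\mathcal H}$. Since $0<\gamma<\frac12$, the standard description of fractional domains ([F], with a cutoff) gives $D(P^\gamma)=H^\gamma$ and $D(P^{1+\gamma})=H^{1+\gamma}\cap H^1_0$. We use the Sobolev embeddings $W^{1,m}\subset H^\gamma\subset L^{p-1}$ and $W^{1,p-1}\subset L^\infty$, as well as
$$
\|h\|_\infty\lesssim\|h\|_{\mathcal H},\qquad \|P^{\gamma-1}h\|_2\lesssim\|h\|_m,\qquad \|P^{\gamma-1}h\|_2\lesssim\sum_kk^{1-\gamma}[h]_k. \tag{9}
$$

To prove (9), recall that the kernel of $e^{-sP^2}$ lies between $0$ and the free heat kernel. Hence $\|e^{-sP^2}\|_{L^2\to L^\infty}\lesssim s^{-1/2}$, so
$$
\|1_{[\lambda,2\lambda)}(P)h\|_\infty\lesssim\min(\lambda^{1-\gamma},\lambda^{-\gamma})\|h\|_{\mathcal H}.
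$$
Summing over dyadic $\lambda$ gives the first bound. Next, $P^{2\gamma-2}=c\int_0^\infty s^{-\gamma}e^{-sP^2}ds$, so
$$
\|P^{\gamma-1}h\|_2^2\lesssim\iint|h(x)||h(y)|\,|x-y|^{-2\gamma}\,dx\,dy .
$$
The Hardy–Littlewood–Sobolev inequality gives the second bound. The third follows from $2\gamma<1$ and $|x-y|\ge2\sqrt{|x||y|}\,|\sin(\theta/2)|$, where $\theta$ is the angle between $x$ and $y$.

## 3. Reduction to one linear estimate

Let $S(t)=P^{-1}\sin(tP)$.

**Proposition 3.** *Let $f\in D(P^{1+\gamma})$, $g\in D(P^\gamma)$ and $u(t)=\cos(tP)f+S(t)g$. For $q\in\{p-1,p\}$ and $a\in\{1,m\}$,*
$$
\|u\|_{X_q}\lesssim\mathcal E(f,g)+N_m(\nabla(\psi f))+N_a(\psi g).
$$

The proof occupies Sections 4–6. The spectral theorem also gives $\|u(t)\|_{\mathcal H}\le\mathcal E(f,g)$, so the same right-hand side bounds
$$
M(u):=\sup_{t\ge0}\|u(t)\|_{\mathcal H}+\|u\|_{X_{p-1}}+\|u\|_{X_p}.
$$

**Proof of Theorem 2.** Define
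$$
u_0(t)=\cos(tP)f+S(t)g,\qquad u_{n+1}(t)=u_0(t)+\int_0^tS(t-s)F(u_n(s))\,ds .
$$
Proposition 3 with $a=m$, together with (8) and (9), gives $M(u_0)\le C_0\varepsilon$. With $a=1$, and using $\|P^\gamma h\|_2\le\|P^{\gamma-1}h\|_2+\|Ph\|_2$, it gives
$$
M(S(\cdot)h)\lesssim\sum_kk^{1-\gamma}[h]_k+\|\nabla h\|_2,\qquad h\in H^1_0 .
$$

Suppose that $M(u_n)\le2C_0\varepsilon$. For small $\varepsilon$, (9) gives $|u_n|\le1$, so (2) applies and $F(u_n(s))\in H^1_0$. By Minkowski's inequality and (7),
$$
M(u_{n+1}-u_0)\lesssim\int_0^\infty\Big(\sum_kk^{1-\gamma}[u_n(s)]_k^p+\|u_n(s)\|_\infty^{p-1}\|\nabla u_n(s)\|_2\Big)ds\le2M(u_n)^p .
$$
Thus, for small $\varepsilon$, we have $M(u_n)\le2C_0\varepsilon$ for all $n$.

Since $F$ is Lipschitz on $[-1,1]$ and $\|S(t)\|_{L^2\to L^2}\le t$,
$$
\|u_{n+1}(t)-u_n(t)\|_2\le CT\int_0^t\|u_n(s)-u_{n-1}(s)\|_2\,ds,\qquad t\le T.
$$
So $u_n$ converges in $C([0,T];L^2)$ for every $T$. The limit satisfies $|u|\le C\varepsilon$ and
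$$
u(t)=u_0(t)+\int_0^tS(t-s)F(u(s))\,ds.
$$
By weak compactness $u(t)$, and hence $F(u(t))$, is bounded in $H^1_0$ on bounded time intervals. The integral equation now gives the stated regularity. ∎

**Proof of Theorem 1.** If (2) holds for $p$, it holds for every smaller exponent. So we may assume $p_c<p<5$. Sobolev's inequality on the circle gives
$$
h^*(r)^m\lesssim\int_0^{2\pi}\big(|h|^m+|\partial_\theta h|^m\big)(re^{i\theta})\,d\theta .
$$
Apply this to $f$, $\nabla f$ and $g$, and use $W^{1,m}\subset H^\gamma$. We find that (3) implies the hypotheses of Theorem 2. This yields a global solution with $u(t)\in H^{1+\gamma}\subset W^{1,p-1}$.

It remains to show that $\partial_\theta(\psi u)(t)\in L^{p-1}$. On $\mathbb R^2$ we have $\Box(\psi u)=\psi F(u)+G$, where
$$
G=-2\nabla\psi\cdot\nabla u-(\Delta\psi)u. \tag{10}
$$
Let $D_\tau h(x)=(h(e^{i\tau}x)-h(x))/\tau$. This is an average of rotations of $\partial_\theta h$, so $\|D_\tau h\|_{H^s}\le\|\partial_\theta h\|_{H^s}$ for every $s$. We have the following bounds.

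- By (3), $\partial_\theta(\psi f)\in W^{1,m}\subset H^\gamma$ and $\partial_\theta(\psi g)\in L^m\subset H^{\gamma-1}$.
- Since $G$ is supported in $|x|\le2$, $\|\partial_\theta G(t)\|_{H^{\gamma-1}}\lesssim\|u(t)\|_{H^{1+\gamma}}$.
- Since $\psi$ is radial and $F$ is Lipschitz, $|D_\tau(\psi F(u))|\lesssim|D_\tau(\psi u)|$.

The free energy inequality in $H^\gamma\times H^{\gamma-1}$ therefore gives, uniformly in $\tau$,
$$
\|D_\tau(\psi u)(t)\|_{H^\gamma}\le C_T+C_T\int_0^t\|D_\tau(\psi u)(s)\|_2\,ds,\qquad t\le T .
$$
Apply Gronwall's inequality and let $\tau\to0$. This shows $\partial_\theta(\psi u)(t)\in H^\gamma\subset L^{p-1}$. ∎

*Remark.* The iteration in [SSW] also bounds $\|Z^\alpha u(t)\|_{p-1}$ uniformly in $t$. That is not part of Theorem 1, and the argument above bounds these norms on each bounded time interval.

## 4. The solution near the obstacle

From now on $u$ is the linear solution of Proposition 3, defined for all $t\in\mathbb R$, and $\mathcal E=\mathcal E(f,g)<\infty$. Let $B=\Omega\cap\{|x|<5\}$. A hat denotes the Fourier transform in $t$.

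**Lemma 4.** $\displaystyle\int_{\mathbb R}\big(1+|\lambda|^{2\gamma-1}\big)\|\hat u(\lambda)\|^2_{H^{1+\gamma}(B)}\,d\lambda\lesssim\mathcal E^2.$

*Proof.* Let $I=(\lambda',\lambda]\subset(0,\infty)$ and $\Pi_I=1_I(P)$. Take a real $\chi\in C_c^\infty$ equal to $1$ on $\{|x|\le6\}$. By Stone's formula and (R),
$$
\|\chi\Pi_I\|^2=\|\chi\Pi_I\chi\|\lesssim\int_{\lambda'^2}^{\lambda^2}\frac{d\tau}{1+\sqrt\tau}\lesssim\frac{|I|\,\lambda}{1+\lambda}.
$$
If $\mathcal K=\emptyset$, the same bound follows from the trace inequality $\int_{|\xi|=\lambda}|\mathcal F_x(\chi h)|^2\lesssim\min(1,\lambda)\|h\|_2^2$.

Apply this bound to $\phi=\Pi_Ih$ and to $\Delta\phi$. Elliptic regularity gives $\|\phi\|_{H^2(B)}\lesssim\|\chi\Delta\phi\|_2+\|\chi\phi\|_2$, and $\|\phi\|_{H^s(B)}\lesssim\|\phi\|_{L^2(B)}^{1-s/2}\|\phi\|_{H^2(B)}^{s/2}$ for $0\le s\le2$. Hence
$$
\|\Pi_Ih\|^2_{H^{1+\gamma}(B)}\lesssim|I|\,\lambda(1+\lambda)^{1+2\gamma}\,\|\Pi_Ih\|_2^2. \tag{11}
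$$

Suppose $h$ has spectral support in a compact subset of $(0,\infty)$. By (11), Cauchy–Schwarz and orthogonality, the map $\lambda\mapsto\Pi_{(0,\lambda]}h$ is absolutely continuous into the Hilbert space $H^{1+\gamma}(B)$. Let $U(\lambda)$ be its derivative. Dividing (11) by $|I|^2$ and shrinking $I$, we obtain
$$
\|U(\lambda)\|^2_{H^{1+\gamma}(B)}\lesssim\lambda(1+\lambda)^{1+2\gamma}\frac d{d\lambda}\|\Pi_{(0,\lambda]}h\|_2^2\qquad\text{a.e.}
$$
On $B$ we have $e^{\pm itP}h=\int_0^\infty e^{\pm it\lambda}U(\lambda)\,d\lambda$. Since $\gamma<\frac12$,
$$
(1+\lambda^{2\gamma-1})\,\lambda(1+\lambda)^{1+2\gamma}\lesssim\lambda^{2\gamma}(1+\lambda)^2 .
$$
So the lemma holds for $e^{\pm itP}h$, with $\|h\|_{\mathcal H}$ in place of $\mathcal E$. Apply this to
$$
\Pi_{(1/n,n]}u=\sum_\pm e^{\pm itP}h_\pm,\qquad h_\pm=\tfrac12\big(\Pi_{(1/n,n]}f\mp iP^{-1}\Pi_{(1/n,n]}g\big),
$$
and let $n\to\infty$. ∎

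By Lemma 4 and Plancherel's theorem, $\|u\|_{L^2_tL^\infty(B)}\lesssim\mathcal E$. By (9), $\|u\|_{L^\infty_{t,x}}\lesssim\mathcal E$. Since $q>2$, the terms $j\le5$ of $\|u\|_{X_q}$ are $O(\mathcal E)$.

Let $Y_q$ denote the $X_q$ norm restricted to $j\ge6$. On these annuli $u=\psi u$. The free fundamental solution is
$$
E(t,x)=e_{|x|}(t),\qquad e_r(t)=\frac{1_{\{t>r\}}}{2\pi\sqrt{t^2-r^2}} .
$$
With $G$ as in (10), Duhamel's formula on $\mathbb R^2$ gives, for $t\ge0$,
$$
\psi u(t)=\partial_t\big(E(t)*(\psi f)\big)+E(t)*(\psi g)+w(t),\qquad w(t)=\int_0^tE(t-s)*G(s)\,ds. \tag{12}
$$
It remains to bound these three terms in $Y_q$. We shall use
$$
\Theta(z)=\min\big(|z|^{-\delta},|z|^{-1/2}\big),\qquad\delta=\gamma/4 .
$$
By (4), $\delta m'=\frac12$, $\delta<\sigma$, and $\Theta\in L^q(\mathbb R)$.

## 5. The free wave

**Lemma 5.** *Let $h$ and $\varphi\in H^1(\mathbb R^2)$ vanish for $|x|<1$, and let $a\in\{1,m\}$. Then*
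$$
\text{(i)}\quad\|E(t)*|h|\,\|_{Y_q}\lesssim N_a(h),\qquad\qquad\text{(ii)}\quad\|\partial_t(E(t)*\varphi)\|_{Y_q}\lesssim N_m(\nabla\varphi).
$$

*Proof.* (i) Since $E\ge0$, for $|x|=r$ we have
$$
(E(t)*|h|)(x)\le\int_1^\infty Q(t,r,\rho)\,h^*(\rho)\,\rho\,d\rho,\qquad Q=\int_0^{2\pi}E(t,x-\rho e^{i\theta})\,d\theta .
$$
The substitution $|x-\rho e^{i\theta}|^2=(r+\rho)^2-4r\rho s$ gives
$$
Q=\frac{J(z)}{2\pi\sqrt{r\rho}},\qquad J(z)=\int_0^1\frac{(z+s)_+^{-1/2}}{\sqrt{s(1-s)}}\,ds,\qquad z=\frac{t^2-(r+\rho)^2}{4r\rho}.
$$
If $z\le-1$, then $J(z)=0$. If $-1<z<0$, the substitution $s\mapsto|z|+(1-|z|)s$ gives the same integral with numerator $(|z|+(1-|z|)s)^{-1/2}$. So for every $z\neq0$,
$$
J(z)\le\int_0^1\frac{\max(|z|,s)^{-1/2}}{\sqrt{s(1-s)}}\,ds\lesssim\Theta(z).
$$

Let $x\in A_j$ and $k-1\le\rho<k$, with $j,k\ge2$, and put $n=\min(j,k)$. Then $|z|\ge|t-r-\rho|/(4n)$, so
$$
Q\lesssim(jk)^{-1/2}\,\Theta\Big(\frac{t-r-\rho}n\Big).
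$$
Moreover,
$$
\Big\|\Theta\Big(\frac{t-r-\rho}n\Big)\Big\|_{L^{m'}(k-1<\rho<k)}\lesssim\Theta\Big(\frac{t-j-k}n\Big).
$$
Indeed, if $|t-j-k|\ge4$, then $|t-r-\rho|\ge\frac12|t-j-k|$. Otherwise the left side is $\lesssim n^\delta$ because $\delta m'<1$, and the right side is $\gtrsim n^\delta$. Hölder's inequality now gives
$$
\big[E(t)*|h|\big]_j\lesssim\sum_k\Big(\frac kj\Big)^{1/2}\Theta\Big(\frac{t-j-k}{\min(j,k)}\Big)\langle h\rangle_k .
$$
Take the $L^q_t$ norm, multiply by $j^\sigma$, and use $\sigma+\frac1q=1-\gamma$. With $c_k=k^{2-\gamma}\langle h\rangle_k$, the result is at most a constant times
$$
j^\sigma\sum_k\Big(\frac kj\Big)^{1/2}\min(j,k)^{1/q}\langle h\rangle_k=\sum_{k\le j}\Big(\frac kj\Big)^{\frac12-\sigma}\frac{c_k}k+\sum_{k>j}\Big(\frac jk\Big)^{\frac12-\gamma}\frac{c_k}k .
$$
Both exponents are positive by (4), so (6) proves (i).

(ii) Let $\Phi_j=\|\varphi\|_{L^\infty(|y|\ge j/4)}$. Integrating along rays from infinity gives $\Phi_j\le\sum_{k\ge j/4}\langle\nabla\varphi\rangle_k$. Hence (6), with $\eta=1-\gamma$, yields
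$$
\|j^{1-\gamma}\Phi_j\|_{\ell^b_*}\lesssim N_m(\nabla\varphi),\qquad b\ge m. \tag{13}
$$
Differentiating $(E(t)*\varphi)(x)=t\int E(1,y)\varphi(x+ty)\,dy$ shows that
$$
|\partial_t(E(t)*\varphi)|\le E(t)*|\nabla\varphi|+t^{-1}E(t)*|\varphi| .
$$
At $x\in A_j$, the last term is a weighted average of $|\varphi(y)|$ over $|y-x|<t$. If $t<|x|/2$, it is at most $\Phi_j$. Otherwise $|y|\le3t$ on that disc. Therefore
$$
\big[\partial_t(E(t)*\varphi)\big]_j\le\big[E(t)*h\big]_j+1_{\{t<j\}}\Phi_j,\qquad h(y)=|\nabla\varphi(y)|+3\frac{|\varphi(y)|}{|y|}.
$$
By (13) with $b=m$ we have $N_m(h)\lesssim N_m(\nabla\varphi)$, so (i) bounds the first term. The second contributes $\|j^{\sigma+1/q}\Phi_j\|_{\ell^q_*}$, which is bounded by (13) with $b=q$. ∎

## 6. The scattered wave

**Lemma 6.** *The function $w$ in (12) satisfies $\|w\|_{Y_q}\lesssim\mathcal E$.*

*Proof.* The source $G$ is supported in $|y|\le2$. Put
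$$
\beta(s)=\|G(s)\|_{L^{p-1}},\qquad\mu(s)=1_{\{s>0\}}\int G(s,y)\,dy .
$$
Lemma 4 and the embedding $H^{1+\gamma}(B)\subset W^{1,p-1}(B)$ give
$$
\|\beta\|_{L^2(\mathbb R)}+\big\||\lambda|^{\gamma-1/2}\hat\mu\big\|_{L^2(\mathbb R)}\lesssim\mathcal E. \tag{14}
$$
The factor $1_{\{s>0\}}$ is harmless here, because the Hilbert transform is bounded on $L^2(\mathbb R,|\lambda|^\kappa d\lambda)$ for $|\kappa|<1$ [St], and $\kappa=2\gamma-1$ is in this range.

*Step 1: replacing $G$ by a point source.* Let $\Lambda(z)=\min(|z|^{-1/2},|z|^{-3/2})$. We claim that, for $x\in A_j$ and $j\ge6$,
$$
\big\|E(t,x-y)-e_j(t)\big\|_{L^{(p-1)'}(|y|\le2)}\lesssim j^{-1/2}\Lambda(t-j). \tag{15}
$$
Write $d=|x-y|$, so that $|d-j|\le3$ and $d\ge j/2$. There are three cases.

- If $t\le j-6$, both terms vanish.
- If $t\ge j+6$, use the mean value theorem and $|\partial_de_d(t)|\le d^{-1/2}(t-d)^{-3/2}$.
- If $|t-j|<6$, bound the two terms separately, using $e_d(t)\le d^{-1/2}|t-d|^{-1/2}$. Circles about $x$ meet $\{|y|\le2\}$ in arcs of length at most $4\pi$, and $(p-1)'<2$. So $|t-d|^{-1/2}$ has bounded norm in $L^{(p-1)'}(|y|\le2)$.

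This proves (15). By Hölder's inequality in $y$,
$$
[w(t)]_j\le|(e_j*\mu)(t)|+Cj^{-1/2}(\Lambda*\beta)(t-j), \tag{16}
$$
where the convolutions are now in time. Since $\Lambda\in L^c$ for $1\le c<2$, Young's inequality gives $\|\Lambda*\beta\|_q\lesssim\|\beta\|_2$. Since $\sigma<\frac12$, the sequence $j^{\sigma-1/2}$ belongs to $\ell^q_*$. So the last term of (16) contributes $O(\mathcal E)$ to $\|w\|_{Y_q}$.

*Step 2: the point source.* By scaling, $\hat e_j(\lambda)=\hat e_1(j\lambda)$. Also $|\hat e_1(\lambda)|=\frac14|H_0^{(1)}(|\lambda|)|\lesssim\Theta(\lambda)$, because the Hankel function is logarithmic at $0$ and $O(|\lambda|^{-1/2})$ at infinity. The Sobolev embedding $\dot H^{1/2-1/q}(\mathbb R)\subset L^q(\mathbb R)$ therefore gives
$$
\|e_j*\mu\|_q\lesssim\big\||\lambda|^{1/2-1/q}\,\Theta(j\lambda)\,\hat\mu(\lambda)\big\|_{L^2_\lambda}.
$$
Since $\delta<\sigma<\frac12$, (5) gives $\|j^\sigma\Theta(j\lambda)\|_{\ell^q_*}\lesssim|\lambda|^{-\sigma}$. By Minkowski's inequality, which applies because $q\ge2$, and by (14),
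$$
\big\|\,j^\sigma\|e_j*\mu\|_q\big\|_{\ell^q_*}\lesssim\big\||\lambda|^{1/2-1/q-\sigma}\hat\mu\big\|_2=\big\||\lambda|^{\gamma-1/2}\hat\mu\big\|_2\lesssim\mathcal E .
$$
This proves the lemma. ∎

Lemmas 5 and 6 bound the three terms in (12). This completes the proof of Proposition 3, and hence of Theorems 1 and 2.
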